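\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}

\title{Topological recursion for the volumes of all valence strata\\ of the combinatorial moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chapman, Mulase and Safnuk proved an Eynard--Orantin recursion for the Euclidean volume of the space of trivalent metric ribbon graphs. We prove an Eynard--Orantin recursion for the Euclidean volumes of all strata, with arbitrary even and odd valences, in every genus. Equivalently, we find the spectral curve of the Kontsevich matrix model with an arbitrary polynomial potential and compute its correlators in all genera.
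\end{abstract}

\section{Introduction}

\subsection{The volumes}

Let $\Gamma$ be a connected ribbon graph of genus $g$ with $n$ labelled faces. Its Euclidean volume is the push-forward of Lebesgue measure on the edge lengths under the perimeter map to $\mathbb R_+^n$. The Laplace transform of this measure is $\prod_e(\lambda_{e'}+\lambda_{e''})^{-1}$, where $e',e''$ are the faces on the two sides of the edge $e$ \cite[\S5]{CMS}. For a multiset $\nu$ of positive integers, put
\[
\cV^\nu_{g,n}(\lambda)=\sum_{\Gamma\text{ with valences }\nu}\frac1{|\mathrm{Aut}\,\Gamma|}\prod_e\frac1{\lambda_{e'}+\lambda_{e''}},
\qquad
\cV_{g,n}(\lambda;s)=\sum_\nu \cV^\nu_{g,n}(\lambda)\prod_{k\in\nu}s_k .
\]
Thus $\cV^\nu_{g,n}$ is the Laplace transform of the volume of the stratum $\nu$. The strata with all valences at least $3$ partition $\mathcal M_{g,n}\times\mathbb R^n_+$.

Fix integers $d,D\ge1$. Set $s_k=0$ for $k>D$ and $V(x)=\sum_{k=1}^D s_kx^k/k$. Define
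\[
F_g=\sum_{n\ge1}\frac1{n!}\sum_{j_1,\dots,j_n=1}^d\rho_{j_1}\cdots\rho_{j_n}\,\cV_{g,n}(\lambda_{j_1},\dots,\lambda_{j_n};s),
\qquad
F_g[k_1,\dots,k_m]=\prod_{i=1}^m k_i\frac{\partial}{\partial s_{k_i}}\,F_g .
\]
We may always enlarge $D$ so that $k_i\le D$. By Wick's theorem, $\sum_g\hbar^{2g-2}F_g$ is the free energy of the Kontsevich model with weight $\exp\big(\hbar^{-1}\tr(V(X)-\Lambda X^2)\big)$, normalised to vanish at $V=0$. Here $X$ is Hermitian and $\Lambda$ has the eigenvalue $\lambda_j$ with multiplicity $\rho_j/\hbar$. The joint cumulant of $\tr X^{k_1},\dots,\tr X^{k_m}$ is $\sum_g\hbar^{2g-2+m}F_g[k_1,\dots,k_m]$.

\subsection{Previous results}

\emph{Trivalent graphs.} Kontsevich \cite{K} expressed these volumes by $\psi$-class intersection numbers. Chapman, Mulase and Safnuk \cite{CMS} proved directly that they satisfy the recursion of Eynard and Orantin \cite{EO}. A version for non-orientable surfaces is in \cite{Klein}.

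\emph{Odd valences.} These volumes reduce to intersection numbers by an algorithm of Di Francesco, Itzykson and Zuber \cite{DFIZ}; see also \cite{DGY}. They can also be expressed by Schur $Q$-functions \cite{MM}.

\emph{Even valences.} Barazer \cite{Ba} found a surgery recursion for the subclass of directed graphs. The series of all four-valent graphs is the quartic Kontsevich model. Its spectral curve was found in \cite{GHW,SW}. A recursion was conjectured in \cite{BHW} and proved for $g\le1$ by Hock and Wulkenhaar \cite{HW}. An all-genus solution was recently proposed, as a conjecture, by Hock, Lindner and Wulkenhaar \cite{HLW}.

\emph{Arbitrary valences.} Borot and Wulkenhaar \cite{BW} proved a Pfaffian formula and BKP integrability. A Fock space description is given in \cite{HLW}, where the spectral curve of a general potential remains implicit.

We determine the curve and prove the recursion for every polynomial potential and every genus.

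\subsection{The spectral curve}

For parameters $c,a_1,\dots,a_d,r_1,\dots,r_d$ with $\operatorname{Re}a_j>0$, put
\[
u(z)=\frac{c^2}{z^2}+\sum_{j=1}^d r_j\Big(\frac1{a_j-z}+\frac1{a_j+z}\Big),
\qquad x=\sqrt u=\frac cz+O(z)\ \text{ near } z=0 .
\]
Write $V'(x)/2x=E(u)+Q(u)/x$ with polynomials $E,Q$. With $\mathrm{pp}$ denoting principal part, let
\[
w(z)=z+E(0)+\mathrm{pp}_{z=0}\,\frac{V'(x)}{2x}+\sum_{b\in\{-a_1,\dots,-a_d\}}\mathrm{pp}_{z=b}\,2E(u).
\]
Comparing principal parts and values at $\infty$ gives $w(z)+w(-z)=2E(u)$. Hence $y=w-E(u)$ is odd. The function $w-V'(x)/2x=y-Q(u)/x$ is odd and regular at $0$. We impose the $2d+1$ equations
\begin{equation}\label{curve}
w(a_j)=\lambda_j,\qquad r_j\,w'(a_j)=\rho_j,\qquad c\cdot[z^1]\Big(w-\frac{V'(x)}{2x}\Big)=0 .
\end{equation}

These equations are holomorphic in the parameters even at $c=0$, because $c^{i}[z^i]x^{k-2}$ is a polynomial in $c$. They are also holomorphic when some $a_j$ coincide, because the last sum in $w$ is a Cauchy integral. At $s=0$ they read $a_j=\lambda_j$, $r_j=\rho_j$, $c=0$.

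Let $(\rho,\lambda)$ range over a connected, relatively compact open subset of $\C^d\times\{\operatorname{Re}\lambda>0\}^d$. Let $\cP$ be its product with a small polydisc around $s=0$. By the implicit function theorem, \eqref{curve} has a unique holomorphic solution on $\cP$ extending the one at $s=0$. After shrinking the polydisc, all $F_g$ converge on $\cP$, since the number of rooted maps of genus $g$ with $e$ edges is $O_g(13^e)$ \cite{BC}.

For the linear potential $V=2cx$ the solution is explicit:
\begin{equation}\label{lin}
u=\frac{c^2}{z^2}+\sum_{j=1}^d\frac{2\rho_j\lambda_j}{\lambda_j^2-z^2},\qquad w=y=z .
\end{equation}

Call a parameter point \emph{regular} if $c\prod_j r_j\ne0$, the $a_j$ are distinct, $du$ has $4d$ distinct zeros in $\C^*$, and $dy$ vanishes at none of them. This is the non-vanishing of a holomorphic function. Generic curves \eqref{lin} are regular (see \S\ref{sheets}). So the regular points form a connected dense open subset of $\cP$, which contains points with linear potential.

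At a regular point, let $\cR$ be the set of these $4d$ zeros. Let $\sigma$ be the local involution preserving $u$ near $\alpha\in\cR$. Define
\[
\omega_{0,1}=y\,du,\qquad \omega_{0,2}=\Big(\frac1{(z_1-z_2)^2}+\frac1{(z_1+z_2)^2}\Big)dz_1dz_2 .
\]
For $I=\{z_1,\dots,z_n\}$ and $2g-1+n>0$, define
\begin{multline}\label{TR}
\omega_{g,n+1}(z_0,I)=\sum_{\alpha\in\cR}\Res_{z=\alpha}
\frac{\big(\frac1{z_0-z}-\frac1{z_0-\sigma z}\big)dz_0}{2\,(y(z)-y(\sigma z))\,du(z)}
\Big[\omega_{g-1,n+2}(z,\sigma z,I)\\
+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\omega_{g_1,|I_1|+1}(z,I_1)\,\omega_{g_2,|I_2|+1}(\sigma z,I_2)\Big].
\end{multline}
The prime omits terms containing $\omega_{0,1}$. Finally, define functionals on rational $1$-forms $\theta$:
\[
L_k\theta=-\frac12\Res_{z=0}x^k\theta\ \ (k\text{ odd}),\qquad
L_k\theta=\sum_{j=1}^d\Res_{z=a_j}u^{k/2}\theta\ \ (k\text{ even}),\qquad
M_j\theta=-\Res_{z=a_j}u\,\theta .
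\]
Iterated residues are taken starting from the last variable.

\subsection{Results}

\begin{theorem}\label{main}
Let $g,m,n\ge0$ with $m+n\ge1$, and assume $n\ge3$ if $g=m=0$. Let $k_1,\dots,k_m\ge1$, and let $j_1,\dots,j_n$ be distinct. At every regular point of $\cP$,
\begin{equation}\label{eqmain}
\frac{\partial^n F_g[k_1,\dots,k_m]}{\partial\lambda_{j_1}\cdots\partial\lambda_{j_n}}
=\big(L_{k_1}\otimes\dots\otimes L_{k_m}\otimes M_{j_1}\otimes\dots\otimes M_{j_n}\big)\,\omega_{g,m+n}.
\end{equation}
At the other points of $\cP$, the left side is the limit of the right side.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] Let $\nu=\{k_1,\dots,k_m\}$, with $m_k$ parts equal to $k$. On the explicit curve \eqref{lin} with $d=n$, the expression $(L_{k_1}\otimes\dots\otimes L_{k_m})\omega_{g,m}$ is a polynomial in $c$ and $\rho$, and
\[
\cV_{g,n}^\nu(\lambda)=\frac1{\prod_k k^{m_k}m_k!}\;[c^0\rho_1\cdots\rho_n]\;(L_{k_1}\otimes\dots\otimes L_{k_m})\,\omega_{g,m}.
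\]
\item[(b)] Let $d=n$ and $2g-2+n>0$. For small $s$, with the limit taken through regular points,
\[
\frac{\partial^n\cV_{g,n}(\lambda;s)}{\partial\lambda_1\cdots\partial\lambda_n}
=\lim_{\rho\to0}\ \frac{\omega_{g,n}}{dw\cdots dw}(a_1,\dots,a_n).
\]
\item[(c)] All the functions \eqref{eqmain} are algebraic in $(s,\rho,\lambda)$.
\end{enumerate}
\end{corollary}

For cubic $V$, the left side of (b) is the quantity computed by the Eynard--Orantin recursion of \cite{CMS}, which uses a different curve.

For even $V$ one has $c=0$, so Theorem~\ref{main} applies in its limit form. For quartic $V$ we get $w=z+s_4\sum_j r_j/(z+a_j)$, the function found in \cite{GHW,SW}. The theorem therefore computes the correlators of the quartic model in every genus. We do not prove the particular form of the solution conjectured in \cite{BHW,HLW}.

\medskip
\noindent\textbf{Example.} On the curve \eqref{lin}, comparing principal parts with \eqref{TR} gives
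\[
\omega_{1,1}=\frac1{24}\,d\Big[\frac{3z^{-2}-(u''/u')'}{u'}\Big].
\]
Hence $L_4\omega_{1,1}=\sum_j\rho_j(2\lambda_j)^{-2}$ and $L_5\omega_{1,1}=5s_1\sum_j\rho_j(2\lambda_j)^{-3}$. These count the figure eight on the torus and the five rooted ways of adding a leaf to it.

\medskip
\noindent\textbf{Method.} A variation formula (\S2) reduces the theorem to linear $V$. For linear $V$ we characterise the matrix model by two families of linear identities (\S3). We then show that the differentials satisfy both families (\S4). The first family comes from two sheets of the map $u$ and the second from $d$ sheets; the two groups share one sheet.

The kernel $\omega_{0,2}$ is that of $\mathbb Z/2$-equivariant recursion \cite{GKL,ABDKS}, and also occurs in \cite{BHW}. The variation formula is modelled on \cite{EO}, and the product over sheets in \S\ref{secII} on \cite{CEO}.

\section{Loop equations and the variation formula}

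Call $(g,n)$ \emph{stable} if $2g-2+n>0$. By induction in \eqref{TR}, each $\omega_{g,n}$ is \emph{odd}: pulling back by $z_i\mapsto-z_i$ in one variable changes its sign. The residues at $\alpha$ and $-\alpha$ combine into a single residue, whose kernel has numerator $\int_{\sigma z}^z\omega_{0,2}(z_0,\cdot)$. So \eqref{TR} is the usual local topological recursion at one point from each pair $\pm\alpha$. We use the following standard properties of that recursion \cite{EO,BEO,BS}.

The $\omega_{g,n}$ are symmetric. The stable ones are finite linear combinations of products of forms $dz_i/(z_i-\alpha)^{k+1}$ with $\alpha\in\cR$ and $k\ge1$. For all $g,n\ge0$ and $I$ away from $\cR$, the expressions
\begin{gather}
\big(\omega_{g,n+1}(z,I)+\omega_{g,n+1}(\sigma z,I)\big)\big/du,\label{LL}\\
\Big(\omega_{g-1,n+2}(z,\sigma z,I)+\sum\omega_{g_1,|I_1|+1}(z,I_1)\,\omega_{g_2,|I_2|+1}(\sigma z,I_2)\Big)\Big/du^2\label{QL}
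\end{gather}
are holomorphic functions of $u$ near $u(\alpha)$. The sum now includes the terms with $\omega_{0,1}$. These are the linear and quadratic \emph{loop equations}.

\begin{lemma}\label{var}
Let $(\partial,\Phi)$ be $(k\,\partial/\partial s_k,\,L_k)$ or $(\partial/\partial\lambda_j,\,M_j)$. Let $\delta$ be the derivative $\partial$ taken with $u(z_1),\dots,u(z_n)$ fixed. At regular points,
\[
\delta\omega_{g,n}=\Phi\,\omega_{g,n+1},
\]
where $\Phi$ acts on the last variable.
\end{lemma}

\begin{proof}
Write $\partial$ for the derivative at fixed $z$. The form $\delta\omega_{0,1}=\partial y\,du-\partial u\,dy$ is odd and rational. It is regular at $\infty$, where $y=z+O(1/z)$ and $u=O(z^{-2})$. So its poles lie at $0$ and $\pm a_j$. By \eqref{curve},
\[
y\,du=\big(\lambda_j-E(u)-\rho_j/u+O(u^{-2})\big)du\ \text{ at }a_j,\qquad
y\,du=\big(2Q(x^2)+O(x^{-2})\big)dx\ \text{ at }0 .
\]
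Hence the only principal parts of $\delta\omega_{0,1}$ at $0,a_1,\dots,a_d$ are those of
\begin{itemize}
\item $du$ at $a_j$, if $\partial=\partial/\partial\lambda_j$;
\item $-d(u^{k/2})$ at every $a_j$, if $\partial=k\,\partial/\partial s_k$ with $k$ even;
\item $d(x^k)$ at $0$, if $\partial=k\,\partial/\partial s_k$ with $k$ odd.
\end{itemize}
We have $\Res_{z'=b}f(z')\,dz\,dz'/(z-z')^2=-d(\mathrm{pp}_bf)$. So the odd form $\Phi\omega_{0,2}$ has the same principal parts; at $0$ the two terms of $\omega_{0,2}$ contribute equally. This proves the case $(g,n)=(0,1)$.

For the other cases, put $\Delta=\delta\omega_{g,n}-\Phi\omega_{g,n+1}$ and induct on $2g-2+n$. The operator $\delta$ is $\partial$ minus the Lie derivative, in all variables, along $\chi\,\partial_z$, where $\chi=\partial u/u'$. This vector field is regular on $\mathbb P^1\setminus\cR$, and $\chi$ is odd. The Lie derivative of $\omega_{0,2}$ is
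\[
d_1d_2\Big(\frac{\chi(z_1)-\chi(z_2)}{z_1-z_2}-\frac{\chi(z_1)+\chi(z_2)}{z_1+z_2}\Big),
\]
which is regular at $z_1=\pm z_2$. So in its first variable $\Delta$ has poles only at $\cR$.

Apply $\delta$ to the loop equations for $\omega_{g,n}$, apply $\Phi$ to those for $\omega_{g,n+1}$, and subtract. By induction the lower terms cancel. Thus
\[
\frac{\Delta(z)+\Delta(\sigma z)}{du}\qquad\text{and}\qquad\frac{y(\sigma z)\Delta(z)+y(z)\Delta(\sigma z)}{du}
\]
are holomorphic at $\alpha$, and so is $(y(z)-y(\sigma z))\Delta(z)/du$. Both $y(z)-y(\sigma z)$ and $du$ have a simple zero at $\alpha$. Hence $\Delta$ has no poles, and $\Delta=0$.
\end{proof}

\section{Identities that characterise the Gaussian model}

In \S3 and \S4 we take $V=s_1x$ with $s_1=2c$, and
\[
\lambda_j=1+\eps\mu_j,\qquad T=\sum_j\rho_j\ne0,\qquad N_j=\rho_j/\hbar,\qquad p_0=N=T/\hbar .
\]
Let $\mathcal A=\C[p_1,p_2,\dots,q_1,q_2,\dots]$ and $\Bbbk=\C((\hbar))$. We consider linear maps $\ell:\mathcal A\to\Bbbk[[\eps]]$, extended $\Bbbk[[\eps]]$-linearly and $\eps$-adically.

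The first family of identities is
\begin{equation}\tag{I}
\ell\Big[\Big(\sum_{\substack{a+b=k\\a,b\ge0}}p_ap_b+\frac{s_1p_{k+1}-2p_{k+2}}\hbar+\sum_{l\ge1}\big(2\eps^lq_l\,p_{k+2l}+l\,p_{k+l}\,\partial_{p_l}\big)\Big)f\Big]=0
\end{equation}
for all $k\ge-1$ and $f\in\mathcal A$.

For the second family, put
\[
\mathsf J(v)=\sum_{k\ge0}\eps^kp_{2k}v^{-k-1}+\sum_{k\ge1}\big(q_kv^{k-1}+k\,v^{-k-1}\partial_{q_k}\big).
\]
Define maps $\ell_i(v):\mathcal A\to\Bbbk[[\eps,v]]$ by $\ell_0=\ell$ and $\ell_{i+1}(v)[f]=-\hbar\big(\ell_i(v)[\mathsf J(v)f]\big)_{\ge0}$. The subscript keeps the non-negative powers of $v$. The identities are
\begin{equation}\tag{II}
[v^{-1}]\ \ell_i(v)[\mathsf J(v)f]=\Big(\sum_jN_j\mu_j^i\Big)\ell[f]\qquad(i\ge0,\ f\in\mathcal A).
\end{equation}
Put $\ell(v;\xi)=\sum_i\xi^{-i-1}\ell_i(v)$. The recursion for the $\ell_i$ and (II) together are equivalent to
\begin{equation}\label{gen}
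\ell(v;\xi)\big[(\xi+\hbar\mathsf J(v))f\big]=\ell[f]\Big(1+\frac1v\sum_j\frac{\rho_j}{\xi-\mu_j}\Big)+(\text{terms in }v^{-2},v^{-3},\dots).
\end{equation}

\begin{lemma}\label{unique}
If $\ell$ satisfies {\rm(I)} and {\rm(II)} and $\ell[1]=0$, then $\ell=0$.
\end{lemma}

\begin{proof}
If $\ell\neq0$, divide it by the largest possible power of $\eps$ and set $\eps=0$. This gives a non-zero solution at $\eps=0$, so it suffices to treat that case. Give $p_k$ and $q_k$ weight $k$.

For $f\in\C[q]$, identity (II) says that $\ell[H_if]$ is a multiple of $\ell[f]$. Here $H_i$ is a sum of products of $i+1$ coefficients of $\hbar\mathsf J$, and it raises the weight by $i$. In the variables $\hat q_k=\hbar q_k$,
\[
\hbar\mathsf J=\frac Tv+\sum_k\hat q_kv^{k-1}+\hbar^2\sum_kk\,v^{-k-1}\partial_{\hat q_k}.
\]
So $H_i$ is polynomial in $\hbar$. At $\hbar=0$ it is multiplication by $T^i\hat q_i+(\text{a polynomial in }\hat q_1,\dots,\hat q_{i-1})$. For $i\ge1$ these elements generate the ideal $(\hat q_1,\hat q_2,\dots)$.

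For $n\ge1$, consider the map $(f_1,\dots,f_n)\mapsto\sum_iH_if_i$, with $f_i$ of weight $n-i$, into the finite-dimensional space of weight $n$. It is onto at $\hbar=0$, hence onto over $\Bbbk$. By induction on the weight, $\ell$ vanishes on $\C[q]$.

Finally, (I) at $\eps=0$ expresses $\ell[p_{k+2}f]$ through polynomials of smaller weight in $p$. So $\ell=0$.
\end{proof}

\begin{lemma}\label{exist}
There is a solution $\ell^G$ of {\rm(I)} and {\rm(II)} with $\ell^G[1]=1$ such that:
\begin{enumerate}
\item[(a)] the joint cumulant of $p_{k_1},\dots,p_{k_m}$ is $\sum_g\hbar^{2g-2+m}F_g[k_1,\dots,k_m]$;
\item[(b)] for $f=1$, the coefficient of $v^{-2}$ in \eqref{gen} does not depend on $\hbar$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\hbar>0$ and let the $N_j$ be large integers. Let $A$ be diagonal, with eigenvalue $\mu_j$ of multiplicity $N_j$. For a matrix $U$, put
\[
G_i(U)=\int_{\mathrm U(N)}(WAW^{-1})^i\,e^{-\tr(WAW^{-1}U)/\hbar}\,dW,\qquad P_k=\tr U^k .
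\]
The matrix $G_0$ is scalar. Up to degree $N$ it is given by the character expansion \cite{IZ}
\[
\gamma_0=\sum_\kappa\frac{S_\kappa(-A/\hbar)\,S_\kappa(U)}{\prod_{(a,b)\in\kappa}(N+b-a)},
\]
where $S_\kappa$ are the Schur functions. We regard $\gamma_0$ as a series in independent variables $P_1,P_2,\dots$, with coefficients rational in the $N_j$ and $\hbar$.

Each coefficient of the identities below involves only bounded degree in the $P_k$. In bounded degree the $P_k$ are independent for large $N$. So each identity holds for all large $N_j$, hence as an identity of rational functions. We then substitute $N_j=\rho_j/\hbar$.

We have $(G_{i+1})_{ab}=-\hbar\sum_e\partial(G_i)_{eb}/\partial U_{ea}$. This matrix derivative sends $\phi(P)U^k$ to
\[
\sum_{l\ge1}l\,(\partial_{P_l}\phi)\,U^{k+l-1}+\phi\sum_{l=0}^{k-1}P_l\,U^{k-1-l}.
\]
Therefore $G_i=\gamma_i(U)$, where
\[
\gamma_{i+1}(v)=-\hbar\big(\mathsf j(v)\gamma_i(v)\big)_{\ge0},\qquad
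\mathsf j(v)=\sum_{k\ge0}P_kv^{-k-1}+\sum_{k\ge1}k\,v^{k-1}\partial_{P_k}.
\]
Moreover, $[v^{-l-1}]\,\mathsf j\gamma_i=\tr(U^lG_i)$ for $l\ge0$, and $\tr G_i=\gamma_0\tr A^i$.

Let $\mathbb E_0$ be the expectation for the weight $\exp(\hbar^{-1}\tr(s_1X-X^2))$. For $f\in\mathcal A$, let $\hat f$ be obtained by replacing each $q_k$ by $k\,\partial_{P_k}$. Define
\[
\ell_i^G(v)[f]=\frac{\mathbb E_0\big[\hat f\gamma_i(v)\big]}{\mathbb E_0[\gamma_0]},\qquad \ell^G=\ell^G_0,
\]
where after differentiating we set $p_k=\tr X^k$ and $P_k=\eps^k\tr X^{2k}$.

Since $[k\,\partial_{P_k},P_k]=k$, after this substitution $\hat f(\mathsf j\gamma_i)$ equals $\widehat{\mathsf Jf}\,\gamma_i$. This gives the recursion for the $\ell_i^G$, and (II).

Identity (I) is integration by parts along the vector field $X^{k+1}$. Its divergence is $\sum_{a+b=k}p_ap_b$. It sends $p_l$ to $l\,p_{k+l}$ and $P_l$ to $2l\eps^lp_{k+2l}$.

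By unitary invariance of $\mathbb E_0$, the restriction of $\ell^G$ to $\C[p]$ is the expectation $\mathbb E$ of the Kontsevich model with $\Lambda=1+\eps A$. This gives (a). In the same way, the coefficient in (b) is
\[
\hbar\,\eps\,\mathbb E\tr\big(X^2(\xi-A)^{-1}\big)=\eps\sum_j\frac{\rho_j}{\xi-\mu_j}\Big(\frac{c^2}{\lambda_j^2}+\sum_l\frac{\rho_l}{\lambda_j+\lambda_l}\Big).\qedhere
\]
\end{proof}

\section{The linear potential}

\begin{proposition}\label{linear}
On every regular curve \eqref{lin}:
\begin{enumerate}
\item[(a)] $F_g[k_1,\dots,k_m]=(L_{k_1}\otimes\dots\otimes L_{k_m})\,\omega_{g,m}$ for $g\ge0$ and $m\ge1$;
\item[(b)] $M_j\,\omega_{g,1}=0$ for $g\ge1$.
\end{enumerate}
\end{proposition}

We prove this by building a solution of (I) and (II) from the $\omega_{g,n}$.

\subsection{The sheets of $u$}\label{sheets}

Put $v=\eps u$ and $z=1+\eps\zeta$. As $\eps\to0$,
\[
u\to u^0(z)=\frac{c^2}{z^2}+\frac{2T}{1-z^2}\ \ (z\text{ fixed}),\qquad
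v\to v^0(\zeta)=\sum_j\frac{\rho_j}{\mu_j-\zeta}\ \ (\zeta\text{ fixed}).
\]
Choose $(c,\rho,\mu)$ generic, as follows. We require $cT(c^2-2T)\ne0$, so that $u^0$ has four simple critical points in $\C^*$. We also require that $v^0$ has $d$ distinct poles and $2d-2$ simple critical points with distinct non-zero critical values. A generic rational map of degree $d$ has these properties, and it takes the form $v^0$ once one of its zeros is moved to $\infty$.

For small $\eps\neq0$ the curve is then regular. The set $\cR$ consists of four \emph{inner} points, near the critical points of $u^0$, and $4d-4$ \emph{outer} points $\pm(1+\eps\zeta_\alpha)$. The inner points and the $\zeta_\alpha$ are holomorphic in $\eps$.

Let $\mathbb D=\{|z-1|<1/2\}$. Take $R$ larger than $|u^0|$ on $\partial\mathbb D$ and at the four critical points. Take $\eta>0$ smaller than the moduli of the critical values of $v^0$. For small $\eps$, the roots of $u(z)=u$ behave as follows.
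\begin{itemize}
\item For $|u|>R$ there are $d$ roots in $\mathbb D$, by the argument principle, and $d$ roots in $-\mathbb D$. The other two are unramified there. They are $\pm\tau_0$, where $\tau_0=c/x+O(x^{-3})$ is an odd injective holomorphic function of $x=\sqrt u$.
\item For $|v|<\eta$ there are simple roots $\tau_k=1+\eps\zeta_k(v,\eps)$, $2\le k\le d$, with $\zeta_k$ holomorphic. They come from the $d-1$ finite zeros of $v^0$.
\item On the annulus $R<|u|<\eta/|\eps|$, the remaining root $\tau_1$ in $\mathbb D$ is therefore single-valued. For fixed $u$ it is holomorphic at $\eps=0$. For fixed $v$ it is $1+\eps\zeta_1$, with $\zeta_1$ holomorphic at $\eps=0$.
\end{itemize}

The equation $u(z)=u$ has degree $d+1$ in $z^2$. The product of its roots is $c^2\prod_j\lambda_j^2/u$. Hence
\begin{equation}\label{vieta}
x\,\tau_0\tau_1=\pm\frac{c\,\lambda_1\cdots\lambda_d}{\tau_2\cdots\tau_d}.
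\end{equation}
The right side is holomorphic and non-zero on the whole disc $|u|<\eta/|\eps|$.

\subsection{A functional on $\mathcal A$}

Introduce a symbol $J(z)$ whose cumulants are the $\omega_{g,n}$:
\[
\langle J(z_1)\cdots J(z_n)\rangle=\sum_{\pi}\prod_{B\in\pi}\sum_{g\ge0}\hbar^{2g-2+|B|}\omega_{g,|B|}(z_B),
\]
where $\pi$ runs over the set partitions of $\{1,\dots,n\}$. Analytic statements below refer to each coefficient in $\hbar$. Oddness says that $J(-z)=-J(z)$. The loop equations say that
\[
\big(J(z)+J(\sigma z)\big)/du\qquad\text{and}\qquad J(z)J(\sigma z)/du^2
\]
are holomorphic in $u$ at $\alpha$, in any bracket whose other points avoid $\cR$.

Let $J_0(x)$ and $J_1(u)$ denote $J(\tau_0(x))$ and $J(\tau_1(u))$, with one change. From a factor $\omega_{0,2}$ joining two $J_0$'s we subtract $b_0$, and from one joining two $J_1$'s we subtract $b_1$, where
\[
b_0=\frac{dx\,dx'}{(x-x')^2}+\frac{dx\,dx'}{(x+x')^2},\qquad
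b_1=\frac{du\,du'}{(u-u')^2}=\frac{dx\,dx'}{(x-x')^2}-\frac{dx\,dx'}{(x+x')^2}.
\]
All brackets of $J_0$'s and $J_1$'s are then holomorphic on the product of their domains. So inside brackets we can define commuting symbols $p_k,q_k$ as Laurent coefficients:
\begin{equation}\label{modes}
J_0=\Big(\frac{s_1}\hbar+2\sum_{k\text{ odd}}p_kx^{-k-1}\Big)dx,\qquad
J_1=\frac{du}\hbar-\sum_{k\ge0}p_{2k}u^{-k-1}du-\sum_{k\ge1}q_kv^{k-1}dv .
\end{equation}
This defines $\langle f\rangle$ for $f\in\mathcal A$.

The shape of $J_0$ follows from oddness and from $\omega_{0,1}=(2c+O(x^{-2}))dx$, since every other cumulant is $O(x^{-2})dx$. Also, $p_0$ acts as the constant $T/\hbar$. Indeed, every cumulant of $J_1$ other than $\omega_{0,1}$ is exact, and
\[
\oint\tau_1\,du=\oint(\tau_1+\dots+\tau_d)\,du=-2\pi i\,T,
\]
because the roots in $\mathbb D$ are $\lambda_j-\rho_j/u+O(u^{-2})$ at $u=\infty$.

\begin{lemma}\label{cum}
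The joint cumulant of $p_{k_1},\dots,p_{k_m}$ is $\sum_g\hbar^{2g-2+m}(L_{k_1}\otimes\dots\otimes L_{k_m})\,\omega_{g,m}$.
\end{lemma}

\begin{proof}
For odd $k$, \eqref{modes} says that $p_k=L_kJ_0$. For even $k$ it says that $p_k=-\frac1{2\pi i}\oint u^{k/2}J_1$. The image of $|u|=2R$ under $\tau_1$ is a clockwise loop in $\mathbb D$ around all the $\lambda_j$. By \eqref{LL}, $u^{k/2}\omega_{g,m}$ has no residue at points of $\cR$. So this integral is $L_k$. The subtracted terms do not contribute, since positive powers of $x$ and $x'$ integrate to zero against $b_0$ and $b_1$ on nested circles.
\end{proof}

For $1\le k\le d$, put $Z_k(v)=(\hbar J(\tau_k)-du)/dv$.

\begin{lemma}\label{hol}
Let $f\in\mathcal A$ and $S\subset\{2,\dots,d\}$. Then $\langle f\prod_{k\in S}Z_k(v)\rangle$ is holomorphic in $(v,\eps)$, for $|v|<\eta$ and $\eps$ in a disc around $0$ that does not depend on $f$.
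\end{lemma}

\begin{proof}
For $k\ge1$, let $e_{\alpha,k}=dz/(z-\alpha)^{k+1}$ if $\alpha$ is inner, and $e_{\alpha,k}=\eps^kdz/(z-\alpha)^{k+1}$ if $\alpha$ is outer. Away from their poles, these forms and $\omega_{0,2}$ are holomorphic at $\eps=0$. This holds both in the coordinate $z\ne\pm1$ and in the coordinates $\zeta$ given by $z=\pm(1+\eps\zeta)$.

We claim that each stable $\omega_{g,n}$ is a combination of products of the $e_{\alpha,k}$, with coefficients holomorphic at $\eps=0$. This follows by induction from \eqref{TR}, computing inner residues in $z$ and outer residues in $\zeta$. At an outer point the denominator is $2(\zeta-\sigma\zeta)\,dv$, which does not degenerate at $\eps=0$. The Taylor coefficients in $\zeta$ of the numerator of the kernel, and of $\omega_{0,2}(z,z_i)$, are combinations of the $e_{\pm\alpha,k}$ with holomorphic coefficients. At inner points nothing degenerates. This proves the claim.

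Now compute the $p_k$ on $|u|=2R$ in the coordinate $z$, and the $q_k$ on $|v|=\eta/2$ in the coordinate $\zeta$. Since $\omega_{0,1}-du=\zeta\,dv$, all integrands are holomorphic at $\eps=0$.
\end{proof}

Taking Taylor series in $\eps$ gives a map $\ell=\langle\cdot\rangle:\mathcal A\to\Bbbk[[\eps]]$ with $\ell[1]=1$. The contours in this proof also give Cauchy bounds, uniform in $\eps$. An extra factor $p_k$ costs $O((2R)^{k/2})$. An extra factor $q_k$, or taking the coefficient of $v^k$, costs $O((2/\eta)^k)$. So the infinite sums in (I) and \eqref{gen} converge uniformly for small $\eps$, and it suffices to prove these identities for small $\eps\ne0$.

\subsection{Proof of (I)}

Put
\[
K(x)=J(\tau_0(x))-J(\tau_1(x^2)),\qquad
Y(x)=\frac{s_1-2x}{2\hbar}+\sum_{k\ge0}p_kx^{-k-1}+\sum_{l\ge1}\eps^lq_lx^{2l-1}.
\]
By \eqref{modes}, $J_0-J_1=2Y\,dx$.

Place the contours defining $f$ on $|u'|=3R$, and take $R<|x|^2<3R$. Then
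\begin{equation}\label{bexp}
b_0=2\sum_{k\text{ odd}}k\,x^{k-1}x'^{-k-1}dx\,dx',\qquad
b_1=\sum_{k\ge1}k\,u^{k-1}u'^{-k-1}du\,du' .
\end{equation}
Restoring these subtracted terms shows that $K$ acts on $f$ as $(2Y+\mathcal D)dx$, where $\mathcal D=\sum_kk\,x^{k-1}\partial_{p_k}$. Since $b_0+b_1=2\,dx\,dx'/(x-x')^2$, we get
\[
\Theta(x):=\lim_{x'\to x}\Big\langle\Big(\frac{K(x)K(x')}{dx\,dx'}-\frac2{(x-x')^2}\Big)f\Big\rangle
=\big\langle 4Y^2f+4Y\,\mathcal Df+\mathcal D^2f\big\rangle .
\]
For $k\ge-1$, the coefficient of $x^{-k-2}$ on the right is four times the left side of (I). So we must show that $\Theta$ extends holomorphically to the disc $|x|^2<3R$.

Continue the pair $(\tau_0,\tau_1)$ into this disc, and call the result $(\beta,\gamma)$. The set $\{\beta^2,\gamma^2\}$ is single-valued, and so is the product $\beta\gamma$, by \eqref{vieta}. Hence monodromy can only replace $(\beta,\gamma)$ by $\pm(\beta,\gamma)$ or $\pm(\gamma,\beta)$. This changes $K=J(\beta)-J(\gamma)$ at most by a sign, so $\Theta$ is single-valued.

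The roots $\tau_2,\dots,\tau_d$ are simple. So $\Theta$ can be singular only where $\beta=\pm\gamma$, which is then a point of $\cR$, or at $x=0$. We treat the three cases.

\emph{Case $\beta=-\gamma$, $x\ne0$.} Locally $\gamma=-\sigma\beta$, so $K$ equals $\Sigma:=J(\beta)+J(\sigma\beta)$. By \eqref{LL}, all cumulants involving $\Sigma(x)$ and $\Sigma(x')$ are holomorphic, except for the $\omega_{0,2}$ term joining them. That term is $2\,du\,du'/(u-u')^2$ plus a holomorphic form. As $x\ne0$, it differs from $2\,dx\,dx'/(x-x')^2$ by a holomorphic form. So $\Theta$ is regular.

\emph{Case $\beta=\gamma$, $x\ne0$.} Locally $\gamma=\sigma\beta$. With $\beta'=\beta(x')$,
\[
K(x)K(x')=\Sigma(x)\Sigma(x')-2J(\beta)J(\sigma\beta')-2J(\sigma\beta)J(\beta').
\]
The first term is handled as in the previous case. The other two are regular at $x'=x$ by \eqref{QL}.

\emph{Case $x=0$.} At $z=\infty$ we have $u\sim(c^2-2\sum_j\rho_j\lambda_j)z^{-2}$, with non-zero coefficient. So exactly one of the two roots, say $\beta$, tends to $\infty$, and $1/\beta$ is an odd function of $x$ with a simple zero. The other root $\gamma$ is finite, non-zero and locally biholomorphic in $u$.

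The stable $\omega_{g,n}$ are regular at these points. So is $\omega_{0,1}$, since $\omega_{0,1}(\beta)=2x\beta\,dx$. The forms $\omega_{0,2}(\beta,\beta')-b_0$, $\ \omega_{0,2}(\gamma,\gamma')-b_1$ and $\omega_{0,2}(\beta,\gamma')$ are holomorphic. The sum $b_0+b_1$ is exactly the term subtracted in $\Theta$. So $\Theta$ is regular at $0$, and (I) is proved.

\subsection{Proof of (II)}\label{secII}

Now place the contours defining $f$ on $|u'|=2R$. Put
\[
\tilde\ell(v;\xi)[f]=\frac{\big\langle f\prod_{k=2}^d(\xi-Z_k(v))\big\rangle}{\prod_{j=1}^d(\xi-\mu_j)},
\qquad
\Psi(v)=\frac{\big\langle f\prod_{k=1}^d(\xi-Z_k(v))\big\rangle}{\prod_{j=1}^d(\xi-\mu_j)} .
\]
By Lemma~\ref{hol}, $\tilde\ell$ is a power series in $v$. Its expansion at $\xi=\infty$ begins with $\xi^{-1}\ell[f]$.

For $2R<|u|<\eta/|\eps|$, use \eqref{modes} and \eqref{bexp} with $u$ and $u'$ exchanged. They show that $J(\tau_1)$ acts on $f$ as $du/\hbar-\mathsf J(v)\,dv$. So $Z_1$ acts as $-\hbar\mathsf J(v)$, and
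\[
\Psi(v)=\tilde\ell(v;\xi)\big[(\xi+\hbar\mathsf J(v))f\big].
\]

The function $\Psi$ is symmetric in the $d$ roots in $\mathbb D$. So it continues to a single-valued function on all of $|u|>2R$. At an outer critical value exactly two of these roots meet. They enter $\Psi$ only through $J(z)+J(\sigma z)$ and $J(z)J(\sigma z)$, so $\Psi$ is holomorphic there by the loop equations.

As $v\to\infty$, the roots tend to the distinct points $\lambda_j$. At the root near $\lambda_j$,
\[
(\omega_{0,1}-du)/dv=\mu_j-\rho_j/v+O(v^{-2}),\qquad dz/dv=\eps\rho_jv^{-2}+O(v^{-3}).
\]
Every other cumulant is holomorphic at these points, so it contributes $O(v^{-2})$ for each root that it involves. Therefore
\[
\Psi(v)=\ell[f]\Big(1+\frac1v\sum_j\frac{\rho_j}{\xi-\mu_j}\Big)+O(v^{-2}).
\]
This is \eqref{gen}. It proves that $\tilde\ell(v;\xi)=\ell(v;\xi)$ and that (II) holds.

For $f=1$, the same expansion shows that the $\hbar$-dependent part of $[v^{-2}]\Psi$ is
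\begin{equation}\label{second}
-\eps\sum_j\frac1{\xi-\mu_j}\sum_{g\ge1}\hbar^{2g}M_j\,\omega_{g,1}.
\end{equation}

\subsection{Proof of Proposition~\ref{linear}}

Lemma~\ref{unique}, applied to $\ell-\ell^G$, gives $\ell=\ell^G$. Lemmas~\ref{exist}(a) and~\ref{cum} then give (a). Lemma~\ref{exist}(b) and \eqref{second} give (b).

These are equalities of convergent series in $\eps$. They hold for generic $(c,\rho,\mu)$ and small $\eps\ne0$, hence on a non-empty open set of parameters $(c,\rho,\lambda)$. Both sides are holomorphic on the connected set of regular curves \eqref{lin}, so they agree on all of it.\qed

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Each $L_k$ and $M_j$ integrates against a fixed power of $u$ or $x$, over fixed circles in $u$ or $x$. So it commutes with derivatives at fixed $u$. By Lemma~\ref{var}, applying $k\,\partial/\partial s_k$ or $\partial/\partial\lambda_j$ to the right side of \eqref{eqmain} therefore appends a factor $L_k$ or $M_j$.

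Let $m\ge1$ and $n=0$. By Proposition~\ref{linear}(a), the two sides of \eqref{eqmain} have the same $s$-derivatives of all orders at every regular point with linear potential. So they agree on an open set, hence on the connected regular set. Differentiating in $\lambda$ gives all cases with $m\ge1$.

Let $m=0$ and $g\ge1$. By the case $m=n=1$, the difference $M_j\omega_{g,1}-\partial F_g/\partial\lambda_j$ has zero derivative in every $s_k$. For a linear potential it vanishes, by Proposition~\ref{linear}(b) and because $F_g=0$. So it vanishes identically. Differentiating in $\lambda$ gives all $n\ge1$.

Let $m=g=0$ and $i\ne j$. For a linear potential, $F_0=s_1^2\sum_l\rho_l/4\lambda_l$ has no mixed derivatives in $\lambda$. The same argument then gives, near the regular points with linear potential,
\[
(M_i\otimes M_j)\,\omega_{0,2}-\frac{\partial^2F_0}{\partial\lambda_i\partial\lambda_j}
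=\rho_i\rho_j\Big(\frac1{(\lambda_i-\lambda_j)^2}+\frac1{(\lambda_i+\lambda_j)^2}\Big).
\]
Differentiating in a third variable $\lambda_l$ kills the right side. Further differentiation and analytic continuation give all $n\ge3$.

The last assertion of the theorem holds because the left side of \eqref{eqmain} is holomorphic on $\cP$ and the regular points are dense.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For a linear potential only finitely many graphs contribute to $F_g[k_1,\dots,k_m]$. So (a) follows from Proposition~\ref{linear}(a) and the definition of $F_g$.

For (b), note that $M_j\theta=\rho_j\,(\theta/dw)(a_j)$ when $\theta$ is regular at $a_j$. The function $(\rho_1\cdots\rho_n)^{-1}\partial_{\lambda_1}\cdots\partial_{\lambda_n}F_g$ is holomorphic, and at $\rho=0$ it equals $\partial_{\lambda_1}\cdots\partial_{\lambda_n}\cV_{g,n}$.

For (c), the right side of \eqref{eqmain} is rational in $(c,a,r,s)$ and in the points of $\cR$, and symmetric in the latter. So it is rational in $(c,a,r,s)$. The equations \eqref{curve} are rational, with invertible Jacobian in $(c,a,r)$, so their solution is algebraic.
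\end{proof}

\end{document}
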